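\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\def\a{\alpha}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\cN{{\mathcal N}}
\def\Eh{{\widehat E}}
\def\TCB{\overline{\operatorname{TC}}}

\begin{document}
\title[Topological complexity of lens spaces and $BP$-homology]
{Topological complexity of lens spaces and $BP$-(co)homology: the Gonz\'alez--Z\'arate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological complexity, lens space, Brown--Peterson theory, immersion}
\thanks{2020 {\it Mathematics Subject Classification}: 55M30, 55N22, 57R42.}

\begin{abstract}
We prove the lower bound for the topological complexity of mod-$2^e$ lens spaces conjectured by Gonz\'alez and Z\'arate, and show that it is exactly the bound given by the $BP$-Euler class. For this we find, at every prime, all integral linear relations among the standard generators of $BP_*(L^\infty(p^e))\otimes_{BP_*}BP_*(L^\infty(p^e))$. The same method proves Gonz\'alez's conjectured nonimmersions and nonembeddings of lens spaces.
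\end{abstract}
\maketitle

\section{Main Theorems}\label{sec1}

Farber's (normalized) topological complexity $\TCB(X)$ \cite{Far} is the least $k$ such that $X\times X$ is covered by $k+1$ open sets, on each of which a path joining the two coordinates can be chosen continuously. For the lens space $L^{2n+1}(p^e)=S^{2n+1}/(\Z/p^e)$, it is governed by maps
\begin{equation}\label{map}
\mu:S^{2n+1}\times S^{2n+1}\to S^{2k+1}
\end{equation}
which satisfy $\mu(\lambda u,w)=\lambda\mu(u,w)=\mu(u,\lambda w)$ whenever $\lambda^{p^e}=1$. Let $b_p(n,e)$ be the least $k$ for which such a map exists, and write $b(n,e)=b_2(n,e)$. Gonz\'alez \cite{Gon2} (see also \cite[\S1 and Appendix]{GVW}) showed that
$$\TCB(L^{2n+1}(p^e))\ge 2b_p(n,e),$$
and that the two sides differ by at most $1$ when $p=2$.

Let $\a(m)$ be the binary digit sum of $m$, and $\nu(-)$ the exponent of the prime under discussion. Our main result was conjectured by Gonz\'alez and Z\'arate \cite{GZ}; see \cite[Conjecture 1.2]{GVW}.

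\begin{thm}\label{bthm}
If $1\le e\le\a(m)$, then
$$b(m+\a(m)-e,e)\ge 2m-\a(m)+e-1.$$
\end{thm}

\begin{cor}\label{TCcor}
If $1\le e\le\a(m)$, then
$$\TCB(L^{2m+2\a(m)-2e+1}(2^e))\ge 4m-2\a(m)+2e-2.$$
\end{cor}

With $t=\a(m)-e$, the theorem reads $b(m+t,e)\ge 2m-t-1$. This was known for $e=1$ \cite{D84}, for $t=0$ \cite{Gon2}, for $t=1$ \cite{GVW}, and in many cases with $e=2$ \cite{GZ}. The closest general result is due to Davis \cite{D14}, who used connective $K$-theory to prove
$$b(m+2^t-1,e)\ge 2m-2^t\qquad\text{if $e\ge2$ and $0\le t<e$}.$$
Theorem \ref{bthm} replaces both occurrences of $2^t$ by $t+1$ and removes the condition $t<e$. For instance, $t=2$ gives
$$\TCB(L^{2m+5}(2^{\a(m)-2}))\ge 4m-6,$$
where \cite{D14} has the bound $4m-8$ for the larger space $L^{2m+7}(2^{\a(m)-2})$.

We use Astey's obstruction \cite{Ast}. Let $\eta$ be the standard complex line bundle over a lens space, and let $x$ and $y$ be the Brown--Peterson Euler classes of $\eta$ on the two factors of a product. If a map (\ref{map}) exists, then $(x-y)^{k+1}=0$ in $BP^*(L^{2n+1}(p^e)\times L^{2n+1}(p^e))$. The next theorem says that this obstruction yields nothing beyond Theorem \ref{bthm} and the elementary case $\a(m)<e$.

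\begin{thm}\label{optthm}
Let $p=2$ and $n\ge1$. Let $\beta(n,e)$ be the largest of the numbers
$$\begin{cases}2m,&\a(m)<e,\ m\le n,\\ 2m-\a(m)+e-1,&\a(m)\ge e,\ m+\a(m)-e\le n.\end{cases}$$
Then $(x-y)^j\ne0$ in $BP^*(L^{2n+1}(2^e)\times L^{2n+1}(2^e))$ if and only if $j\le\beta(n,e)$.
\end{thm}

We do not claim that $b(n,e)=\beta(n,e)$. For $e=1$, finding $b(n,e)$ is essentially the immersion problem for real projective spaces, and other methods do better for special $n$ \cite{Jam}.

At odd primes, too, we determine exactly when the obstruction vanishes (Corollary \ref{cohcor}). Here is one explicit consequence. For $e=1$, bounds of this shape were recently obtained by Minowa \cite{Min}.

\begin{thm}\label{oddthm}
Let $p$ be odd, $m\ge1$ and $K\ge0$. If $\nu\binom{2m}m<e+K$ and $p^{\nu(m)}\ge(p-1)(p-2)K$, then
$$b_p(m+(p-1)K,e)\ge 2m-(p-1)^2K.$$
\end{thm}

Our computation also settles a conjecture of Gonz\'alez \cite{Gon1}.

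\begin{thm}\label{immthm}
If $1\le e\le\a(m)$, then $L^{2(m+\a(m)-e)+1}(2^e)$ neither immerses in $\R^{4m-2\a(m)}$ nor embeds in $\R^{4m-2\a(m)+1}$.
\end{thm}

This was proved in \cite{Gon1} and \cite{GLS} under the additional hypothesis $e\ge\min\{\a(m)-6,\ \a(m)+1-2^{\nu(m)}\}$.

All of these results come from Theorem \ref{relthm}, which describes the integral relations in a tensor product of $BP$-homologies of infinite lens spaces. We state it in Section \ref{descripsec} and deduce the theorems above in Section \ref{TCsec}. In Section \ref{pfsec} we prove it, given the existence of a certain power series, and in Section \ref{gsec} we construct that series.

\section{Description of the relations in $M_{e,e'}$}\label{descripsec}

Fix a prime $p$, let $\Z_p$ denote the $p$-adic integers, and put $R=BP_*\otimes\Z_p=\Z_p[v_1,v_2,\ldots]$. We use Araki's generators, so that the formal group law $F$ satisfies
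$$[p](x)=px+_Fv_1x^p+_Fv_2x^{p^2}+_F\cdots;$$
see \cite[Appendix A2]{Rav}. The series $[c](x)$ is defined for all $c\in\Z_p$. Since $F$ is $p$-typical, $[\zeta](x)=\zeta x$ whenever $\zeta^p=\zeta$. Recall also that $x-_Fy$ is a unit times $x-y$. Put
\begin{equation}\label{fe}
f_e(x)=\frac{[p^e](x)}x=\prod_{i=0}^{e-1}f_1([p^i](x)).
\end{equation}
This is a power series in $x^{p-1}$ with constant term $p^e$.

Let $\cN$ be the free $R$-module on symbols $[i,j]$, $i,j\ge0$, of grading $2i+2j$. It is an $R[[x,y]]$-module, with $x[i,j]=[i-1,j]$ and $y[i,j]=[i,j-1]$, where a symbol with a negative entry is $0$. For $e\ge e'\ge1$ define
$$M_{e,e'}=\cN/\bigl(f_e(x)\cN+f_{e'}(y)\cN\bigr).$$
This is a $p$-torsion group, so it is unchanged if $R$ is replaced by $BP_*$. Up to a shift in grading it is $\widetilde{BP}_*(L^\infty(p^e))\otimes_{BP_*}\widetilde{BP}_*(L^\infty(p^{e'}))$. The module $M_{e,e}$ is the $BP$-analogue of the one studied in \cite{D14}.

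Write $s_+=\max(s,0)$, and define
$$\sigma=x^py-xy^p,\qquad \tau_r=y^{(p-1)(r-e')_+}\,(\sigma/y)^{(p-1)(r-e)_+}\quad(r\ge1).$$

\begin{thm}\label{relthm}
Suppose $e'=e$ or $e'=1$, and let $w=\sum_{i+j=d}w_{ij}[i,j]$ with $w_{ij}\in\Z_p$. Then $w=0$ in $M_{e,e'}$ if and only if $\tau_rw\in p^r\cN$ for all $r\ge1$.
\end{thm}

When $e'=e$, the condition is that $\sigma^{(p-1)K}w\in p^{e+K}\cN$ for all $K\ge0$. Thus the relations for general $e$ are precisely $p^{e-1}$ times those for $e=1$. For example, if $p=2$, then $[2K,K]$ has order $2^{e+K}$. Presentations in the case $e=1$ are due to Davis \cite{D84} for $p=2$ and to Minowa \cite{Min} for odd $p$.

We will apply the theorem in the following form.

\begin{cor}\label{cohcor}
Suppose $e'=e$ or $e'=1$. Let $X=L^{2n_1+1}(p^e)\times Y$, where $Y=L^{2n_2+1}(p^{e'})$; if $p^{e'}=2$, we also allow $Y=\R P^{2n_2}$. Let $c\in\Z[x,y]$ be homogeneous. If $c=0$ in $BP^*(X)$, then
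$$\tau_rc\in(p^r,x^{n_1+1},y^{n_2+1})\subset\Z[x,y]\quad\text{for all }r\ge1.$$
The converse holds if $\deg c>\max(n_1,n_2)$.
\end{cor}

\begin{proof}
We have $BP^{\rm ev}(Y)=BP^*[y]/(y^{n_2+1},[p^{e'}](y))$, and $X$ is a circle bundle over $\C P^{n_1}\times Y$ with Euler class $[p^e](x)$. By the Gysin sequence,
$$BP^*[x,y]/\bigl(x^{n_1+1},y^{n_2+1},[p^e](x),[p^{e'}](y)\bigr)$$
injects into $BP^*(X)$. The rule $c\mapsto c\,[n_1,n_2]$ maps this ring to $M_{e,e'}$, so Theorem \ref{relthm} gives the first statement.

If $\deg c>\max(n_1,n_2)$, then $c\,[n_1,n_2]$ has grading $2d$ with $d<\min(n_1,n_2)$. In this grading, the generators and relations of $M_{e,e'}$ involve only symbols $[i,j]$ with $i<n_1$ and $j<n_2$. They correspond exactly to the generators and relations of the ring in the degree of $c$. Hence the map is bijective there, and the converse follows.
\end{proof}

\section{Proof of Theorems \ref{bthm}, \ref{optthm}, \ref{oddthm}, and \ref{immthm}}\label{TCsec}

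Given a map (\ref{map}), the formula $(u,w)\mapsto\mu(u,\overline w)$ defines a nowhere-zero section of $(k+1)(\eta\otimes\overline\eta)$ over $L^{2n+1}(p^e)\times L^{2n+1}(p^e)$. The Euler class $(x-_Fy)^{k+1}$ must then vanish. Therefore
\begin{equation}\label{euler}
(x-y)^j\ne0\quad\text{implies}\quad b_p(n,e)\ge j.
\end{equation}
By Corollary \ref{cohcor}, $(x-y)^j\ne0$ provided that
\begin{equation}\label{crit}
\sigma^{(p-1)K}(x-y)^j\notin(p^{e+K},x^{n+1},y^{n+1})\quad\text{for some }K\ge0,
\end{equation}
and for $j>n$ this condition is also necessary.

\begin{proof}[Proof of Theorem \ref{bthm}]
Let $t=\a(m)-e$ and $n\ge m+t$. Since $\sigma=xy(x-y)$,
$$\sigma^t(x-y)^{2m-t-1}=(xy)^t(x-y)^{2m-1}.$$
The coefficient of $x^{m+t}y^{m+t-1}$ is $\pm\binom{2m-1}m$, and $\nu\binom{2m-1}m=\a(m)-1<e+t$. So (\ref{crit}) holds with $K=t$ and $j=2m-t-1$, and (\ref{euler}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optthm}]
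If $\a(m)<e$ and $m\le n$, then (\ref{crit}) holds with $K=0$ and $j=2m$, because $\nu\binom{2m}m=\a(m)$. Together with the previous proof, this shows that $(x-y)^{\beta(n,e)}\ne0$.

Conversely, suppose $(x-y)^j\ne0$. Taking for $m$ the largest power of $2$ not exceeding $n$ shows that $\beta(n,e)\ge n$, so we may assume $j>n$. By (\ref{crit}) there are $K\ge0$ and $i_1\ge i_2\ge0$ with
$$i_1+i_2=j+K,\qquad i_1+K\le n,\qquad \gamma:=\nu\tbinom{i_1+i_2}{i_1}<e+K.$$
Here $\gamma$ is the number of carries in the binary addition of $i_1$ and $i_2$. We claim that some $m\le i_1$ satisfies one of
\begin{enumerate}
\item[(a)] $2m=i_1+i_2$ and $\a(m)=\gamma$;
\item[(b)] $2m-1\ge i_1+i_2$ and $\a(m)\le\gamma+1$.
\end{enumerate}
If $i_1=i_2$, then (a) holds with $m=i_1$. Otherwise write $i_1=h+2^s+r_1$ and $i_2=h+r_2$, with $2^{s+1}\mid h$ and $0\le r_1,r_2<2^s$. If $r_1+r_2<2^s$, then $\gamma\ge\a(h)$, and (b) holds with $m=h+2^s$. If $r_1+r_2\ge2^s$, then $\gamma\ge\a(h)+2$, and (b) holds with $m=h+2^s+2^{s'}$, where $2^{s'}\le r_1<2^{s'+1}$. This proves the claim.

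Let $t=\a(m)-e$. If $t<0$, then $\beta(n,e)\ge2m\ge j$. If $t\ge0$, then $t\le K-1$ in case (a) and $t\le K$ in case (b). In both cases $m+t\le n$ and $2m-t-1\ge i_1+i_2-K=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oddthm}]
The case $K=0$ is immediate from (\ref{crit}), so assume $K>0$. Put $s=(p-1)K$, $D=(p-2)s$, and $j=2m-(p-1)s$; we may assume $j>0$. Write
$$\Bigl(\frac{x^{p-1}-y^{p-1}}{x-y}\Bigr)^s=\sum_{i=0}^Da_ix^iy^{D-i},\qquad a_0=a_D=1.$$
The coefficient of $(xy)^{m+s}$ in $\sigma^s(x-y)^j$ is $\pm\sum_i(-1)^ia_i\binom{2m-D}{m-i}$. Moreover
$$\binom{2m-D}{m-i}\Big/\binom{2m}m=\frac{\prod_{0\le l<i}(m-l)\,\prod_{0\le l<D-i}(m-l)}{\prod_{0\le l<D}(2m-l)}.$$
By hypothesis, $\nu(l)<\nu(m)$ for $0<l<D$. Hence this ratio is congruent to $\frac12$ mod $p$ for $i=0$ and $i=D$. For $0<i<D$ it is a $p$-adic unit times
$$m\,\frac{(i-1)!\,(D-i-1)!}{(D-1)!}=m\int_0^1u^{i-1}(1-u)^{D-i-1}\,du.$$
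This is an integral combination of the numbers $m/l$ with $0<l<D$, and so is divisible by $p$. Since $D$ is even, the coefficient is a unit times $\binom{2m}m$. Thus (\ref{crit}) holds with $n=m+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{immthm}]
Let $t=\a(m)-e$, $n=m+t$, and $k=2^N-2m+\a(m)-1$, with $N$ large. Let $\xi$ be the canonical real line bundle over $\R P^{2k}$. If the immersion or the embedding exists, then the $BP$-Euler class of the bundle $(2^N-n-1)\,\eta\otimes\xi$ over $L^{2n+1}(2^e)\times\R P^{2k}$ is zero. For immersions this follows from \cite[Proposition 2.1]{Gon1}. For embeddings it is Astey's obstruction \cite{Ast2}, as applied in \cite[\S2]{GLS}.

Since $[2](y)=0$, this Euler class is a unit times $c=(x-y)^{2^N-n-1}$. We apply Corollary \ref{cohcor} with $e'=1$ and $r=\a(m)$. We have
$$(x-y)\,\tau_r\,c=x^ty^{\a(m)-1}(x-y)^{2^N-m}.$$
The coefficient of $x^ny^k$ is $\pm\binom{2^N-m}m$. For large $N$, its exponent of $2$ is $\nu\binom{2m-1}m=r-1$. Hence $c\ne0$.
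\end{proof}

\section{Proof of Theorem \ref{relthm}}\label{pfsec}

As in \cite[\S6]{D14}, we detect elements by homomorphisms out of the module. First we bound the values of an arbitrary homomorphism, and then we construct one which attains the bound. Both steps use the following lemma, which is a form of the known computation of orders in the $BP$-homology of a single lens space \cite[\S2]{Gon1}.

\begin{lem}\label{invlem}
There are $c_j\in R$ with $c_j\equiv(-v_1)^j \pmod p$ such that
$$\frac1{f_e(u)}=\sum_{j\ge0}\frac{c_j\,u^{(p-1)j}}{p^{e+j}}.$$
In particular, $p^{r-1}$ lies in the ideal $(f_e(u),u^{(p-1)(r-e)_+})$ of $R[[u]]$ for all $r\ge1$.
\end{lem}

\begin{proof}
Substitute $u^{p-1}=pU$. Then $f_1(u)/p$ lies in $R[[U]]$ and is congruent to $1+v_1U$ mod $p$. For $i\ge1$, the series $([p^i](u))^{p-1}=pUf_i(u)^{p-1}$ is divisible by $p^2$ in $R[[U]]$, so $f_1([p^i](u))/p\equiv1$ mod $p$. By (\ref{fe}), $f_e(u)/p^e$ is an element of $R[[U]]$ with constant term $1$, congruent to $1+v_1U$ mod $p$. Inverting it gives the formula. The last statement holds because the coefficients of $p^{r-1}/f_e(u)$ in degrees less than $(p-1)(r-e)$ lie in $R$.
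\end{proof}

Let $\T=\Q_p/\Z_p$. A {\it character} is a $\Z_p$-linear map $\chi:M_{e,e'}\to\T$. Characters separate elements. For each character and each $d$, put
$$\chi_d=\sum_{i+j=d}\chi([i,j])\,x^iy^j\in\T[x,y].$$
Let $A\subset\T[x,y]$ be the graded subgroup whose homogeneous elements are the $\chi_d$. It is a $\Z_p[x,y]$-submodule, since we may compose $\chi$ with the operators $x$ and $y$. Let $A'\subset\T[x,y]$ be the submodule generated by the elements $p^{-r}\tau_r$, $r\ge1$.

Under the pairing of $x^iy^j$ with $[i,j]$, the element $w$ of Theorem \ref{relthm} is zero in $M_{e,e'}$ if and only if it is orthogonal to $A$. It is orthogonal to $A'$ if and only if $\tau_rw\in p^r\cN$ for all $r$. So we must prove that $A=A'$.

It is convenient to encode characters by power series. Let $W$ be an $R$-module, let $\rho:W\to\T$ be $\Z_p$-linear, and let $\Phi=\sum\Phi_{ij}x^iy^j\in W[[x,y]]$ satisfy
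\begin{equation}\label{ann}
f_e(x)\Phi=0=f_{e'}(y)\Phi.
\end{equation}
Then $\chi(c[i,j])=\rho(c\,\Phi_{ij})$, for $c\in R$, defines a character, and $\chi_d$ is the degree-$d$ part of $\rho\Phi$. Every character arises in this way: take $W=\operatorname{Hom}_{\Z_p}(R,\T)$, let $\rho$ be evaluation at $1$, and set $\Phi_{ij}(c)=\chi(c[i,j])$.

\begin{lem}\label{upper}
$A\subset A'$.
\end{lem}

\begin{proof}
We have $\sigma/y=\prod(x-\zeta y)$, where $\zeta$ runs over the $p$ solutions of $\zeta^p=\zeta$ in $\Z_p$. Fix $\zeta$ and let $u=x-_F\zeta y$, which is a unit times $x-\zeta y$. If $\Phi$ satisfies (\ref{ann}), then it is killed by $[p^e](x)$ and $[p^e](y)$, and hence by $[p^e](u)=uf_e(u)$. Multiplication by $x-\zeta y$ is injective on $W[[x,y]]$, so $f_e(u)\Phi=0$.

Now apply Lemma \ref{invlem}, both to $f_e(u)$ and to $f_{e'}(y)$, and then apply $\rho$. We find that every homogeneous $\phi\in A$ has the following property.
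\begin{enumerate}
\item[$(*)$] For all $r\ge1$, the polynomial $p^{r-1}\phi$ is divisible in $\T[x,y]$ by $y^{(p-1)(r-e')_+}$ and by each $(x-\zeta y)^{(p-1)(r-e)_+}$.
\end{enumerate}
The elements of $A'$ also satisfy $(*)$.

We show by induction on its order that any homogeneous $\phi$ satisfying $(*)$ lies in $A'$. Let $\phi$ have order $p^r>1$. Then $p^{r-1}\phi$ is a polynomial over $p^{-1}\Z_p/\Z_p\cong\F_p$. The $p+1$ linear forms in $(*)$ are pairwise coprime mod $p$, so this polynomial is divisible by $\tau_r$. Thus there is a homogeneous $h\in\Z_p[x,y]$ such that $\phi-p^{-r}\tau_rh$ has order less than $p^r$. This difference still satisfies $(*)$.
\end{proof}

For the opposite inclusion we specialize the formal group law. Let $E=\Z_p[[v]]$, made into an $R$-algebra by $v_1\mapsto v$, $v_2\mapsto1$, and $v_i\mapsto0$ for $i>2$. Let $\Eh$ be the $p$-adic completion of $E[1/v]$. This is a complete discrete valuation ring with uniformizer $p$ and residue field $\F_p((v))$. Modulo $p$ we have $[p](u)=vu^p+_Fu^{p^2}$, so we may define
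$$\psi(u)=u^{p-1}/f_1(u)\in\F_p((v))[[u]].$$
The following result is the heart of the paper. It is proved in Section \ref{gsec}.

\begin{prop}\label{gprop}
Suppose $e'=e$ or $e'=1$. There are $P,Q\in\Eh[[x,y]]$ such that
$$g=P\,f_{e'}(y)+Q\,f_e(x)$$
lies in $E[[x,y]]$, and
$$Q(x,0)\equiv\pm\prod_{i=0}^{e-e'}\psi([p^i](x))\pmod p.$$
\end{prop}

\begin{lem}\label{lower}
If $e'=e$ or $e'=1$, and $r\ge e$, then $A$ contains a homogeneous element of degree $\deg\tau_r$ and order at least $p^r$.
\end{lem}

\begin{proof}
Let $W=\Eh[1/p]\big/\bigl(\Eh+E[1/p]\bigr)$, and let $\rho:W\to\T$ take the coefficient of $v^{-1}$. Let $\Phi$ be the image in $W[[x,y]]$ of $Q/f_{e'}(y)\in\Eh[1/p][[x,y]]$. Then (\ref{ann}) holds, because $Q$, $P$ and $g/f_{e'}(y)$ all map to zero, and
$$f_e(x)\,Q/f_{e'}(y)=g/f_{e'}(y)-P.$$
By Lemma \ref{invlem}, the coefficient of $y^{(p-1)(r-e')}$ in $p^{r-1}\Phi$ is the image of
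\begin{equation}\label{top}
p^{-1}(-v)^{r-e'}Q(x,0).
\end{equation}

Work mod $p$, and give $x$ weight $1$ and $v$ weight $p^2-p$. Both $vx^p$ and $x^{p^2}$ have weight $p^2$. Therefore, up to terms of higher weight, $1/\psi(x)$ is $v+x^{p^2-p}$, and $1/\psi([p^i](x))$ is $v$ for $i\ge1$. With $K=r-e$, it follows that the part of $v^{r-e'}Q(x,0)$ of lowest weight is
$$\pm\frac{v^K}{v+x^{p^2-p}}=\pm\sum_{i\ge0}(-1)^i\,v^{K-1-i}\,x^{(p^2-p)i}.$$
This contains $v^{-1}x^{(p^2-p)K}$ with coefficient $\pm1$. By (\ref{top}), the coefficient of $x^{(p^2-p)K}y^{(p-1)(r-e')}$ in $\rho\Phi$ has order $p^r$. This monomial has the same degree as $\tau_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relthm}]
By Lemma \ref{upper}, it remains to show that $p^{-r}\tau_r\in A$ for all $r$. We use induction on $e$, and for fixed $e$, induction on $r$.

Suppose $r<e$. By (\ref{fe}), $M_{r,\min(r,e')}$ is a quotient of $M_{e,e'}$, and the polynomial $\tau_r$ is the same for both. So $p^{-r}\tau_r\in A$ by the induction on $e$.

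Suppose $r\ge e$, and let $\phi$ be the element given by Lemma \ref{lower}. Since $\deg\tau_s>\deg\tau_r$ for $s>r$, Lemma \ref{upper} gives
$$\phi=\lambda\,p^{-r}\tau_r+\sum_{s<r}h_s\,p^{-s}\tau_s,\qquad \lambda\in\Z_p,\quad h_s\in\Z_p[x,y].$$
The sum lies in $A$ by the induction on $r$. The constant $\lambda$ is a unit because $\phi$ has order at least $p^r$. Hence $p^{-r}\tau_r\in A$.
\end{proof}

\section{Proof of Proposition \ref{gprop}}\label{gsec}

We look for series over $E$ which vanish at every pair of torsion points lying in a common cyclic subgroup. Over $\Eh$ the formal group has height one, so all pairs are of this kind, and such a series lies in the ideal we need. Evaluation at torsion points is the viewpoint of \cite{HKR}, and the rings $B$ below are rings of level structures in the sense of Drinfeld \cite{Dr}. We verify the few properties of them that we use.

Let $\omega_e(z)=f_1([p^{e-1}](z))$, so that $[p^e](z)=\omega_e(z)\,[p^{e-1}](z)$. For $\Lambda=E$ or $\Lambda=\Eh$, put
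$$B_e(\Lambda)=\Lambda[[z]]/(\omega_e(z)).$$
The constant term of $\omega_e$ is $p$, so $\omega_e$ is a regular parameter of $\Lambda[[z]]$. Thus $B=B_e(\Lambda)$ is a complete regular local ring, and in particular a domain. Since $\omega_e$ is not divisible by $p$, we have $p\ne0$ in $B$. Hence $[p^{e-1}](z)\ne0$ in $B$, for otherwise $0=\omega_e(z)=p$. So the elements $[i](z)$ of $B$ form a cyclic group of order $p^e$ under $+_F$.

We will also use the following consequence of Weierstrass division. Let $S$ be a finite subset of the maximal ideal of $B$, and let $\pi(x)=\prod_{s\in S}(x-s)$. A series in $B[[x]]$ which vanishes on $S$ is divisible by $\pi(x)$, and a series in $B[[x,y]]$ which vanishes on $S\times S$ lies in $(\pi(x),\pi(y))$. Indeed, the remainder is a polynomial over a domain, of degree less than $|S|$ in each variable, and it vanishes at the same points.

Let $J_e$ be the ideal of all $G\in E[[x,y]]$ such that $G([i](z),[j](z))$ is divisible by $[p^e](z)$ in $E[[z]]$ for all $i,j\in\Z$.

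\begin{lem}\label{key}
For each $e\ge1$ there is $G_e\in J_e$ with
$$G_e\equiv\sigma\cdot f_e(x)/f_1(x)\pmod{[p](y)}.$$
\end{lem}

\begin{proof}
Take $G_1=\sigma$. Modulo $[p](z)$, each $[i](z)$ equals $\zeta z$ for some $\zeta$ with $\zeta^p=\zeta$, so $\sigma\in J_1$.

Suppose that $G=G_e$ has been constructed. Put $q=p^e$, $\omega=\omega_{e+1}$, and $B=B_{e+1}(E)$. We will choose $H\in E[[x,y]]$ so that
\begin{equation}\label{step}
G_{e+1}=\omega(x)\,G(x,y)+[q](y)\,H(x,y)
\end{equation}
lies in $J_{e+1}$. The required congruence holds for any $H$, since $\omega f_e=f_{e+1}$.

Let $C\subset B$ be the cyclic group of order $pq$ generated by $z$. Let $C_0$ be its subgroup of order $q$, generated by $[p](z)$, and let $\pi(x)=\prod_{s\in C_0}(x-s)$. Since $G\in J_e$, it vanishes on $C_0\times C_0$. Therefore
$$G\in(\pi(x),\pi(y))\quad\text{and}\quad[q](y)\in(\pi(y))\quad\text{in }B[[x,y]].$$
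Now set $y=z$ and $V=[q](z)$. Each factor $z-[pi](z)$ of $\pi(z)$ is a unit times $z$, so $\pi(z)$ is a unit times $z^q$. It follows that
\begin{equation}\label{member}
V^{p-2}G(x,z)\in\bigl(\pi(x),z^{q(p-1)}\bigr)\subset B[[x]].
\end{equation}

Next let $\theta(x)=\prod_{s\in C\setminus C_0}(x+_Fs)$. It vanishes on $C\setminus C_0$. Translation by an element of $C_0$ permutes $C\setminus C_0$, so $\theta$ takes the constant value $\theta(0)$ on $C_0$. This value is a product of $q(p-1)$ unit multiples of $z$. Write $f_1(u)=p+u^{p-1}\kappa(u)$. By (\ref{member}) there is $h\in B[[x]]$ with
$$V^{p-2}\kappa(V)\,G(x,z)\equiv h(x)\,\theta(0)\pmod{\pi(x)}.$$
Choose $H\in E[[x,y]]$ with $H(x,z)=h(x)\theta(x)$ in $B[[x]]$. Then
\begin{equation}\label{Hval}
H(s,z)=\begin{cases}V^{p-2}\kappa(V)\,G(s,z),&s\in C_0,\\0,&s\in C\setminus C_0.\end{cases}
\end{equation}

We claim that $G_{e+1}(s,s')=0$ for all $s,s'\in C$. Note that $\omega(s)=p$ for $s\in C_0$, while $\omega(s)=0$ for $s\in C\setminus C_0$.
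\begin{itemize}
\item Suppose $s'\in C_0$. Then $[q](s')=0$, and either $G(s,s')=0$ or $\omega(s)=0$, according as $s$ is or is not in $C_0$.
\item Suppose $s'=z$. If $s\notin C_0$, both terms of (\ref{step}) vanish. If $s\in C_0$, then (\ref{Hval}) gives
$$G_{e+1}(s,z)=\bigl(p+V^{p-1}\kappa(V)\bigr)G(s,z)=\omega(z)\,G(s,z)=0.$$
\item Any other $s'$ is a generator of $C$ and a root of $\omega$. So $z\mapsto s'$ defines a continuous $E$-algebra endomorphism of $B$ which permutes $C$, and this reduces us to the previous case.
\end{itemize}

Thus, in $E[[z]]$, the series $G_{e+1}([i](z),[j](z))$ is divisible by the prime element $\omega(z)$. It is divisible by $[q](z)$, because both terms of (\ref{step}) are. Since $\omega(z)$ does not divide $[q](z)$, it is divisible by their product $[pq](z)$. Hence $G_{e+1}\in J_{e+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gprop}]
Let $C\subset B_e(\Eh)$ be the cyclic group of order $p^e$ generated by $z$, and let $C'$ be its subgroup of order $p^{e'}$. We first find $g\in E[[x,y]]$ such that $G=xyg$ vanishes on $C\times C'$ and
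\begin{equation}\label{gval}
g(x,0)\equiv\pm f_e(x)\prod_{i=0}^{e-e'}\psi([p^i](x))\pmod p.
\end{equation}

If $e'=e$, take $G=G_e(x,y)-G_e(0,y)$. Since $G_e(0,y)$ is divisible by $[p^e](y)$, the series $G$ still lies in $J_e$ and satisfies the congruence of Lemma \ref{key}. In particular, it vanishes on $C\times C$. It is divisible by $x$ by construction, and by $y$ because of the congruence. Dividing the congruence by $y$ and setting $y=0$ gives $xg(x,0)\equiv x^pf_e(x)/f_1(x)$ mod $p$, which is (\ref{gval}).

If $e'=1$, take
$$g=\prod_{i=0}^{e-1}\bigl(y^{p-1}-([p^i](x))^{p-1}\bigr).$$
If $s\in C$ has order $p^{i+1}$ and $0\ne s'\in C'$, then $s'=\zeta\,[p^i](s)$ with $\zeta^{p-1}=1$. So $xyg$ vanishes on $C\times C'$. In this case (\ref{gval}) follows from (\ref{fe}).

Since $v$ is a unit in $\Eh$, the series $[p^e](x)$ and $[p^{e'}](y)$ have Weierstrass degrees $p^e$ and $p^{e'}$ over $\Eh$. The remainder of $G$ on division by them is a polynomial over $\Eh$, of degree less than $p^e$ in $x$ and less than $p^{e'}$ in $y$. It vanishes on $C\times C'$, and $\Eh$ injects into the domain $B_e(\Eh)$, so it is zero. Thus
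$$xyg=P_1\,yf_{e'}(y)+Q_1\,xf_e(x),\qquad P_1,Q_1\in\Eh[[x,y]].$$
Setting $x=0$ shows that $P_1=xP$, and setting $y=0$ shows that $Q_1=yQ$, for some $P,Q\in\Eh[[x,y]]$. So $g=Pf_{e'}(y)+Qf_e(x)$.

Finally, $g(x,0)\equiv Q(x,0)f_e(x)$ mod $p$, and $f_e(x)$ is nonzero in the domain $\F_p((v))[[x]]$. The formula for $Q(x,0)$ now follows from (\ref{gval}).
\end{proof}

\end{document}
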